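\documentclass[a4paper,11pt]{article}

\usepackage{palatino}
\usepackage{mathpazo}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[small]{titlesec}

\theoremstyle{plain}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}

\newcommand{\st}{\::\:}

\title{A short proof that finitely generated semigroups with a hopfian cofinite subsemigroup are hopfian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Maltcev and Ru\v{s}kuc proved that hopficity passes from a cofinite subsemigroup $T$ to a finitely generated semigroup $S$ containing it. We give a self-contained proof in about a page. A bound on the lengths of generators of $T$, together with the pigeonhole principle, shows that every surjective endomorphism of $S$ has a power mapping $T$ onto itself.
\end{abstract}

\section{Introduction and the main result}
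\label{sec_intro}

A semigroup or group is called \emph{hopfian} if all its surjective endomorphisms are injective. Finite semigroups have this property, so one may ask whether it survives the addition of finitely many elements. For groups, the corresponding question concerns finite index, and Hirshon \cite{Hirshon} showed that a finitely generated group with a hopfian subgroup of finite index is hopfian.

A subsemigroup $T$ of $S$ is \emph{cofinite}, or of \emph{finite Rees index}, if $S\setminus T$ is finite. Many finiteness conditions pass between $S$ and such a $T$; see \cite{Ruskuc} and the survey \cite{CMsurvey}. The counterpart of Hirshon's result is due to Maltcev and Ru\v{s}kuc \cite{MR}, and our aim is to give it a simpler proof.

\begin{mainthm}[Maltcev and Ru\v{s}kuc]
Every finitely generated semigroup which has a hopfian cofinite subsemigroup is hopfian.
\end{mainthm}

Examples in \cite{MR} show that finite generation is needed and that the converse fails. Cain and Maltcev \cite{CM} showed that the converse fails even for finitely presented semigroups, and that Rees index cannot be replaced by Green index.

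The only earlier proof known to us is the original one. Its core is \cite[Theorem 3.1]{MR}: no endomorphism of a finitely generated semigroup $S$ maps a proper cofinite subsemigroup onto $S$. This is established through six claims, which analyse the orbits of the elements of the complement and rewrite products into a special form. The proof also relies on two outside results: cofinite subsemigroups of $S$ are finitely generated \cite{Ruskuc}, and only finitely many of them have a complement of any given size \cite{RT}.

The proof below uses none of these three results. We note that $T$ is generated by products of bounded length in the generators of $S$, \emph{with the same bound for every generating set}. Applying this to the successive images of one finite generating set, we find at once that a power of the given surjective endomorphism maps $T$ onto $T$.

Several ingredients have precedents. The plan of finding such a power, the idea of moving a generating set by powers of the endomorphism, and the final deduction in Section \ref{sec_proof} are all in \cite{MR}. The length bound is a quantitative form of the finite generation theorem of Jura \cite{Jura} (for ideals) and Campbell, Robertson, Ru\v{s}kuc and Thomas \cite{CRRT}. Bailey, Finn-Sell and Snocken \cite[Section 2]{BFS} obtain length bounds in free semigroups by counting prefixes and suffixes, much as we do. The contribution of this note is the use of the uniformity of the bound in the proof of Theorem \ref{thm_power}.

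After a brief example in Section \ref{sec_example}, we prove the length bound and the result on powers in Section \ref{sec_endo}, and deduce the Main Theorem in Section \ref{sec_proof}. Section \ref{sec_remarks} collects some remarks. Mappings are written on the right throughout.

\section{A motivating example}
\label{sec_example}

The following example, which is not needed for the proof, shows why a power of the endomorphism has to be taken. Let $S$ be the free semigroup on a set $A$, let $a\in A$, and let $T=S\setminus\{a\}$, a cofinite subsemigroup. A permutation of $A$ extends to an automorphism $\phi$ of $S$, and $T\phi^r=T$ precisely when $a\phi^r=a$. If $A$ is finite, such an $r\geq 1$ exists, although the least one may be as large as $|A|$. If $A=\mathbb{Z}$ and the permutation is $i\mapsto i+1$, there is no such $r$. Thus finite generation is essential in Theorem \ref{thm_power} below.

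\section{Cofinite subsemigroups and surjective endomorphisms}
\label{sec_endo}

For a subset $X$ of a semigroup, let $\langle X\rangle$ be the subsemigroup it generates, and let $X^{\leq N}=X\cup X^2\cup\dots\cup X^N$ be the set of products of at most $N$ elements of $X$.

\begin{lemma}
\label{lem_short}
Let $T$ be a subsemigroup of a semigroup $S$ with $|S\setminus T|=n<\infty$. For every generating set $X$ of $S$, the set $T\cap X^{\leq 2n+1}$ generates $T$.
\end{lemma}

\begin{proof}
Let $t\in T$, and write $t=x_1\cdots x_l$ with all $x_i\in X$ and $l$ minimal. We show that $t\in\langle T\cap X^{\leq 2n+1}\rangle$ by induction on $l$. This is clear if $l\leq 2n+1$, so suppose that $l>2n+1$, and consider the factorisations
\[
t=p_iq_i,\qquad p_i=x_1\cdots x_i,\quad q_i=x_{i+1}\cdots x_l\qquad (1\leq i\leq l-1).
\]
If $p_i=p_j$ or $q_i=q_j$ for some $i<j$, then $t=p_iq_j$, contrary to the minimality of $l$. Hence $p_i\notin T$ for at most $n$ values of $i$, and $q_i\notin T$ for at most $n$ values of $i$. As $l-1>2n$, there is an $i$ with $p_i,q_i\in T$. Both are products of fewer than $l$ elements of $X$, so the inductive hypothesis applies to them, and the assertion for $t=p_iq_i$ follows.
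\end{proof}

\begin{thm}
\label{thm_power}
Let $T$ be a cofinite subsemigroup of a finitely generated semigroup $S$, and let $\phi$ be a surjective endomorphism of $S$. Then $T\phi^r=T$ for some $r\geq 1$.
\end{thm}

\begin{proof}
Let $n=|S\setminus T|$, let $X$ be a finite generating set of $S$, and let $W=X^{\leq 2n+1}$, a finite set. For $k\geq 1$ put
\[
W_k=\{w\in W\st w\phi^k\in T\}.
\]
Since $\phi^k$ is surjective, $X\phi^k$ generates $S$. By Lemma \ref{lem_short}, $T$ is generated by
\[
T\cap (X\phi^k)^{\leq 2n+1}=T\cap W\phi^k=W_k\phi^k,
\]
and so $T=\langle W_k\rangle\phi^k$ for every $k\geq 1$. As $W$ has only finitely many subsets, there are $k,r\geq 1$ with $W_k=W_{k+r}$. Then
\[
T\phi^r=\langle W_k\rangle\phi^{k+r}=\langle W_{k+r}\rangle\phi^{k+r}=T.\qedhere
\]
\end{proof}

\section{Proof of the Main Theorem}
\label{sec_proof}

Let $T$ be a hopfian subsemigroup of a finitely generated semigroup $S$, with $F=S\setminus T$ finite, and let $\phi$ be a surjective endomorphism of $S$. By Theorem \ref{thm_power}, some power $\psi=\phi^r$ with $r\geq 1$ maps $T$ onto $T$. Because $T$ is hopfian, $\psi$ permutes $T$. Moreover $S=S\psi=T\cup F\psi$ gives $F\subseteq F\psi$, so $\psi$ also permutes the finite set $F$. Therefore $\phi^r$ is injective on $S$, and hence so is $\phi$. \qed

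\section{Final remarks}
\label{sec_remarks}

Theorem \ref{thm_power} has \cite[Theorem 3.1]{MR} as an immediate consequence. Indeed, if an endomorphism $\phi$ satisfies $T\phi=S$, then it is surjective and $T\phi^r=S$ for all $r\geq 1$, whence $T=S$.

The bound $2n+1$ in Lemma \ref{lem_short} is sharp. In the additive semigroup of positive integers, with $X=\{1\}$, every generating set of the subsemigroup $\{n+1,n+2,\dots\}$ contains $2n+1$.

Finally, the same argument proves Hirshon's theorem. Let $H$ be a subgroup of finite index $d$ in a finitely generated group $G$, and let $X$ be any generating set of $G$ closed under inverses. Shortest coset representatives have length at most $d-1$, so Schreier's lemma shows that $H\cap X^{\leq 2d-1}$ generates $H$. With this in place of Lemma \ref{lem_short}, the proof of Theorem \ref{thm_power} shows that each surjective endomorphism of $G$ has a power $\psi$ with $H\psi=H$. The mapping $Hg\mapsto H(g\psi)$ on the finite set of right cosets is then well defined and surjective, hence injective. Thus $\ker\psi\subseteq H$, and if $H$ is hopfian then $\ker\psi$ is trivial.

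\end{document}
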